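\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\FIsoc}{\mathbf{F}\text{-}\mathbf{Isoc}}
\newcommand{\PhiIsoc}{\mathbf{\Phi}\text{-}\mathbf{Isoc}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Rep}{\mathbf{Rep}}
\DeclareMathOperator{\Spec}{Spec}

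\begin{document}

\title{A short proof of Drinfeld's lemma for $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kedlaya's theorem that a convergent or overconvergent isocrystal with partial Frobenius structures, on a product of smooth schemes over perfect fields, is an external product as soon as it is absolutely irreducible. The main step is a bound on poles which shows that each partial Frobenius acts locally finitely modulo $p$. The argument also gives the Tannakian form of the theorem, which Kedlaya and Xu obtained over finite fields.
\end{abstract}

\maketitle

In characteristic $p$, the \'etale fundamental group does not commute with products. Drinfeld's lemma \cite{drinfeld} restores the product formula for covers of $X_1 \times \cdots \times X_n$ on which the Frobenius of each factor acts separately. It implies that an irreducible $\ell$-adic local system with such partial Frobenius structures is an external product, and it is a basic tool in the Langlands correspondence over function fields \cite[\S 8]{lafforgue}.

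Kedlaya proved the $p$-adic counterpart, for smooth schemes $X_i$ over perfect fields $k_i$: an absolutely irreducible isocrystal with partial Frobenius structures, or \emph{$\Phi$-isocrystal}, is an external product of absolutely irreducible $F$-isocrystals. This holds in the convergent and in the overconvergent category \cite[Theorems~10.8 and~11.6]{kedlaya}. His proof starts from Drinfeld's lemma for schemes. It passes through Newton stratifications, arc-descent, the description of unit-root objects by representations, and diagonal and partial slope filtrations, and it ends with generic base change in rigid cohomology. For finite base fields, Kedlaya and Xu \cite{kedlaya-xu} showed that the Tannakian group of $\Phi$-isocrystals is the product of the groups of the factors. They use the six operations on arithmetic $\mathcal{D}$-modules in the overconvergent case, and unit-root objects and slope filtrations in the convergent case. Qin \cite{qin} has suggested that arithmetic de Rham stacks should give another proof.

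The proof given here uses none of these tools. It has four steps.
\begin{itemize}
\item
Frobenius multiplies orders of poles, so the powers of a partial Frobenius, which commute with it, have poles of bounded order. A partial Frobenius is therefore locally finite modulo $p$ (Lemma~\ref{L:poles}).
\item
By Lang's theorem, a $\Phi$-isocrystal $M$ is then spanned by eigenvectors once all factors but $X_i$ are replaced by geometric generic points (Theorem~\ref{T:DM}). The eigenvectors form an $F$-isocrystal $S_i(M)$ on all of $X_i$.
\item
The $S_i(M)$ have a common fiber, on which the Tannakian groups of the factors act. These actions commute, essentially because a system of linear equations can be solved over the field generated by its coefficients (Lemma~\ref{L:descent}). This gives the Tannakian statement (Theorem~\ref{T:tannaka}) and Kedlaya's theorem (Theorem~\ref{T:main}).
\item
The bound on poles has an analogue for radii of convergence (Lemma~\ref{L:radius}), which carries the results over to the overconvergent category (Theorem~\ref{T:main dagger}).
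\end{itemize}

Two comments on the statement are in order. First, the proof in \cite{kedlaya} makes an unramified extension of the coefficients, and it uses that an absolutely irreducible object has only scalar endomorphisms. We write both points into Theorem~\ref{T:main}, as the assertion is false without either one (Example~\ref{E:coefficients}). Second, we assume that the product has finitely many connected components. This loses no case of Kedlaya's theorem, since it holds whenever there is an absolutely irreducible object in his sense (Remark~\ref{R:components}). It cannot be dropped from our more general statements, nor from the relative Dieudonn\'e--Manin theorem of \cite[\S 7]{kedlaya} (Example~\ref{E:cocycle}).

Apart from the foundations of isocrystals and of Tannakian duality, the convergent case needs only slope theory over a field and the finiteness of $H^0$ on a projective scheme. The overconvergent case uses, once, the full faithfulness theorem for $F$-isocrystals on a single scheme \cite{kedlaya-ff}, which is also an input to \cite{kedlaya}. Several ideas are borrowed. The plan of slicing by means of a relative Dieudonn\'e--Manin theorem is Kedlaya's, and the Tannakian formulation is that of Kedlaya and Xu. Passing to a projective model in order to apply Lang's theorem goes back to Drinfeld. Lemma~\ref{L:radius} adapts the form of Dwork's trick found in the proof of \cite[Lemma~11.2]{kedlaya}. For fiber functors made of Frobenius eigenvectors, compare \cite[\S 3.1]{daddezio}.

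\section{Local finiteness of a partial Frobenius}

We begin with two statements of semilinear algebra.

\begin{defn} \label{D:fields}
Fix $q = p^a$, and put $\ZZ_q := W(\FF_q)$ and $\QQ_q := \ZZ_q[p^{-1}]$. Products of schemes and tensor products of rings and modules are over $\FF_q$, $\ZZ_q$ or $\QQ_q$ unless marked otherwise.

Let $\ell_1,\dots,\ell_n$ be algebraically closed extensions of $\FF_q$. Put $\ell := \ell_1 \otimes \cdots \otimes \ell_n$ and let $Q$ be the total ring of fractions of $\ell$; both rings are perfect. Let $\varphi_j$ be the automorphism induced by the $q$-power map of $\ell_j$, and let $\sigma_j$ be its lift to Witt vectors. Thus $\varphi := \varphi_1 \cdots \varphi_n$ is the map $x \mapsto x^q$.
\end{defn}

\begin{lemma} \label{L:poles}
Let $F = U\varphi$ and $T = B\varphi_j$ be commuting operators on $Q^r$, where $U$ and $B$ are matrices over $Q$ and $U$ is invertible. Let $x \in Q^r$, and suppose that there is a nonzerodivisor $f \in \ell$ such that $T^m x \in \ell[f^{-1}]^r$ for all $m \geq 0$. Then the $T^m x$ span a finite-dimensional $\ell_j$-vector space.
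\end{lemma}
\begin{proof}
For $i \neq j$, choose a finitely generated subextension $\ell_i^0$ of $\ell_i/\FF_q$, and put $\ell^0 := \ell_j \otimes \bigotimes_{i \neq j} \ell_i^0$. Since $\ell$ is free over $\ell^0$, the total ring of fractions $Q^0$ of $\ell^0$ embeds in $Q$, and $Q^0 \cap \ell = \ell^0$. Take the $\ell_i^0$ so large that $f \in \ell^0$ and $U, U^{-1}, B, x$ have entries in $Q^0$. Then $T^m x \in \ell^0[f^{-1}]^r$ for all $m$.

Let $Y_0$ be the product of normal projective models over $\FF_q$ of the $\ell_i^0$. Then $Y := Y_0 \times \Spec \ell_j$ is a normal projective $\ell_j$-scheme with ring of rational functions $Q^0$, and $\varphi_j$ permutes its prime divisors. Call a prime divisor \emph{periodic} if its orbit is finite. The poles of an element of $\ell^0$ lie over divisors of $Y_0$, so they are periodic. Hence every pole of $T^m x$ is periodic or is a zero of $f$.

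Write $T^m = B_m \varphi_j^m$. Since $T^m$ commutes with $F$,
\[
\varphi(B_m) = U^{-1} B_m\, \varphi_j^m(U).
\]
For a prime divisor $Z$, let $\ord_Z$ of a matrix be the least order of an entry. We get
\[
(q-1) \ord_Z B_m \geq \ord_Z U^{-1} + \ord_Z \varphi_j^m(U).
\]
Let $c \geq 0$ bound the orders of the poles of $U$, $U^{-1}$ and $x$, and let $\Sigma$ be the union of the orbits of these poles. Then $T^m x = B_m \varphi_j^m(x)$ has poles only in $\Sigma$, of order at most $3c$. As $\Sigma$ is a finite union of orbits, only finitely many of its members are periodic or are zeros of $f$. If $Z_0$ is their sum, all the $T^m x$ lie in the finite-dimensional space $H^0(Y, \mathcal{O}(3cZ_0))^r$.
\end{proof}

\begin{lemma} \label{L:lang}
Let $N$ be a $p$-adically complete, $p$-torsion-free $W(\ell_j)$-module. Let $T$ be a $\sigma_j$-semilinear endomorphism of $N$ such that every orbit in $N/pN$ spans a finite-dimensional space. Then
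\[
N = \bigl(N^{T=1} \cotimes W(\ell_j)\bigr) \oplus \{v \in N : T^m v \to 0\}.
\]
Moreover, for any $\ZZ_q$-linear endomorphism $\lambda$ of $W(\ell_j)$, the operator $(1 \otimes \lambda) \oplus 0$ preserves every closed $T$-stable submodule of $N$.
\end{lemma}
\begin{proof}
Lang's theorem says that a finite-dimensional $\ell_j$-vector space with a bijective $\varphi_j$-semilinear operator $T$ has a basis of fixed vectors; in particular $T-1$ is surjective on it. By Fitting's lemma and d\'evissage, any $W(\ell_j)$-module $P$ of finite length with a semilinear operator $T$ is therefore the direct sum of $P^{T=1} \otimes W(\ell_j)$ and a submodule on which $T$ is nilpotent. This decomposition is functorial and exact, so it extends to unions of such modules.

Each $N/p^sN$ is such a union, by induction on $s$. Indeed, given $v \in N/p^sN$, some $T^m v$ is congruent modulo $p$ to a combination of $v, \dots, T^{m-1}v$. The difference lies in a $T$-stable submodule of finite length, and adjoining $v, \dots, T^{m-1}v$ gives another one. The first assertion follows on taking the limit over $s$. For the second, apply functoriality to the image of the submodule in each $N/p^sN$.
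\end{proof}

\section{Convergent $\Phi$-isocrystals}

We now fix conventions and introduce the rings over which eigenvectors will be found.

\begin{defn} \label{D:category}
For $i=1,\dots,n$, let $X_i$ be a connected smooth scheme over a perfect field $k_i \supseteq \FF_q$, and put $K_i := W(k_i)[p^{-1}]$. Put $X := X_1 \times \cdots \times X_n$, with projections $\pi_i$.

A \emph{chart} of $X_i$ is a nonempty open subscheme with a finite \'etale map to an affine space over $k_i$, whose tuple of coordinates we call $t_i$. Charts form a basis of the topology \cite[Theorem~2]{kedlaya-etale}. A chart lifts to a finite \'etale algebra over $W(k_i)\langle t_i \rangle$; inverting $p$ gives a Banach algebra $A_i$. Let $\sigma_i$ be the lift to $A_i$ of the $q$-power map with $t_i \mapsto t_i^q$. Put $R := A_1 \cotimes \cdots \cotimes A_n$.

A \emph{convergent $\Phi$-isocrystal} is given on each product of charts by a finite projective $R$-module $M$ with the following data: an integrable connection $\nabla_1 + \cdots + \nabla_n$, linear over the $K_i$, and commuting $\sigma_i$-semilinear maps $F_i$ whose linearizations are horizontal isomorphisms. These modules are glued, and pulled back along maps to the $X_i$, by means of Taylor isomorphisms \cite[Definition~4.3]{kedlaya}.

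Let $C \subset \Qbar$ be a finite extension of $\QQ_q$. An object has \emph{coefficients in $C$} if it carries a $\QQ_q$-linear action of $C$; tensor products and duals of such objects are formed over $R \otimes C$. Let $\PhiIsoc(X)$ be the $\Qbar$-linear category obtained in the limit over $C$. For $n=1$ we write $\FIsoc(X)$. We always represent an object over some $C$, which we enlarge as needed. Fix a homomorphism $d \mapsto p^d$ from $\QQ$ to $\Qbar^\times$ extending the usual one on $\ZZ$.
\end{defn}

\begin{remark}
In \cite{kedlaya}, products are taken over $\FF_p$ and the categories are treated as $\QQ_q$-linear. An object there with its $\QQ_q$-action is an object in our sense for the schemes $X_i \times_{\FF_p} \FF_q$, whose connected components may be treated separately. Increasing $a$ there amounts to making an unramified extension of $C$ and replacing the $F_i$ by powers. An object is called absolutely irreducible in \cite[Definition~4.5]{kedlaya} if it stays irreducible as $a$ increases.
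\end{remark}

\begin{hypothesis} \label{H:finite}
Until \S\ref{sec:examples}, assume that $X$ has finitely many connected components.
\end{hypothesis}

\begin{remark} \label{R:components}
Let $\ell_i'$ be the perfect closure of the function field of $X_i$, let $\kappa_i$ be the algebraic closure of $\FF_q$ in $\ell_i'$, and put $\kappa := \bigotimes_i \kappa_i$. Both $X_i$ and $\Spec \ell_i'$ are geometrically integral over $\kappa_i$, so their products have integral fibers over the profinite space $\Spec \kappa$. Hypothesis~\ref{H:finite} thus says that $\kappa$ is a finite product of fields, and it implies that $\ell' := \bigotimes_i \ell'_i$ is a finite product of domains.

Suppose that $X$ is disconnected. Then $\kappa$ has an idempotent $\epsilon \neq 0,1$, which is fixed by all the $\varphi_i^s$ for some $s > 0$. Its lift splits any nonzero object compatibly with the $F_i^s$. Both summands are nonzero: only $\FF_q$ is fixed by all the $\varphi_i$, so the translates of $\epsilon$, and those of $1-\epsilon$, generate the unit ideal. Hence $X$ is connected whenever it carries an absolutely irreducible object in the sense of \cite{kedlaya}.
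\end{remark}

\begin{defn} \label{D:rings}
From now on, $\ell_i$ is an algebraic closure of $\ell_i'$, and $L_i := W(\ell_i)[p^{-1}]$. The completed direct limit of a lifted chart along $\sigma_i$ is the Witt ring of its perfection. This gives a $\sigma_i$-equivariant isometric embedding $A_i \subseteq W(\ell_i')[p^{-1}] \subseteq L_i$. Put
\[
\Lambda_i := \widehat{\bigotimes}_{j \neq i} L_j, \qquad
R_i := A_i \cotimes \Lambda_i, \qquad
L := L_i \cotimes \Lambda_i = W(\ell)[p^{-1}].
\]
For $M \in \PhiIsoc(X)$, put $M_i := M \otimes_R R_i$ and $M_L := M \otimes_R L$. These modules describe the pullbacks of $M$ to $X_i \times \prod_{j \neq i} \Spec \ell_j$ and to $\Spec \ell$. Thus $M_i$ depends only on the chart of $X_i$, and $M_L$ on no chart.

Since $\QQ_q$ is discretely valued, its Banach spaces have Schauder bases and their closed subspaces have closed complements. In particular $\cotimes$ commutes with kernels, and we may choose continuous $\QQ_q$-linear projections $\Pi_i\colon L_i \to A_i$. On $L$ they give commuting projections with images $R_i$, whose product has image $R$. Hence
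\begin{equation} \label{eq:intersection}
M = M_1 \cap \cdots \cap M_n \quad \text{inside } M_L.
\end{equation}
Also, $\sigma_j$ is an isometry of $L_j$ with fixed field $\QQ_q$. So for any Banach space $P$ over $C$,
\begin{equation} \label{eq:constants}
(P \cotimes L_j)^{\sigma_j = 1} = P, \qquad (P \cotimes L_j)^{\sigma_j = p^d} = 0 \quad (d \neq 0).
\end{equation}
\end{defn}

\begin{defn} \label{D:groups}
Recall that $\FIsoc(X_i)$ is a rigid abelian tensor category, and that on a chart any submodule stable under $C$, $F_i$ and $\nabla_i$ is a subobject; both facts hold because a finite $A_i$-module with a connection is projective. For $E \in \FIsoc(X_i)$, put
\[
\omega_i(E) := \bigoplus_{d \in \QQ} (E \otimes_{A_i} L_i)^{F_i = p^d}.
\]
The Dieudonn\'e--Manin theorem says that $\omega_i(E) \otimes L_i = E \otimes_{A_i} L_i$ for $C$ large. Thus $\omega_i$ is a fiber functor over $\Qbar$. By Tannakian duality \cite[Theorem~2.11]{deligne-milne}, it identifies $\FIsoc(X_i)$ with the category $\Rep(G_i)$ of finite-dimensional representations of an affine group scheme $G_i$ over $\Qbar$.
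\end{defn}

\section{Slices}

In this section we fix $M \in \PhiIsoc(X)$ and extract from it an $F$-isocrystal on each factor.

\begin{defn}
The \emph{$i$-th slice} and the \emph{fiber} of $M$ are
\begin{align*}
S_i(M) &:= \bigoplus_{(d_j)_{j \neq i}} \{v \in M_i : F_j v = p^{d_j} v \text{ for all } j \neq i\}, \\
V(M) &:= \bigoplus_{(d_j)_j} \{v \in M_L : F_j v = p^{d_j} v \text{ for all } j\},
\end{align*}
where the $d_j$ run over the rational numbers with $p^{d_j} \in C$.
\end{defn}

The next lemma is our only use of Hypothesis~\ref{H:finite}.

\begin{lemma} \label{L:generic}
For $C$ large, $D := M \otimes_R W(Q)[p^{-1}]$ is a finite direct sum of submodules $D_d = D_d^\circ[p^{-1}]$, indexed by $d \in \QQ^n$. Here $D_d^\circ$ is a finite free $W(Q)$-module, stable under the integers of $C$, on which every $p^{-d_j}F_j$ acts bijectively.
\end{lemma}
\begin{proof}
We use the slope decomposition over a field \cite[\S 14.4]{kedlaya-book}. Consider a complete discretely valued extension of $\QQ_p$ with an isometric automorphism, and a finite-dimensional vector space over it with a bijective semilinear operator $F$. The statement is that this space is the direct sum, over $e \in \QQ$, of the subspaces
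\[
\bigl\{v : \textstyle\sup_{m \in \ZZ} |p|^{-em} |F^m v| < \infty \bigr\}.
\]

By Remark~\ref{R:components}, the total ring of fractions $Q'$ of $\ell'$ is a finite product of perfect fields, which the $\varphi_j$ together permute transitively. Apply the statement above, on each factor of $M \otimes_R W(Q')[p^{-1}]$, to a power of $F_j$ preserving the factors. This gives a slope decomposition for $F_j$. By the description of its terms, it is preserved by $C$ and by all the $F_l$, so we obtain a joint decomposition indexed by $d \in \QQ^n$.

Enlarge $C$ to contain the $p^{d_j}$ that occur. On the $d$-th summand, the operators $p^{-d_j}F_j$ generate a bounded group, so they preserve a $W(Q')$-lattice stable under the integers of $C$. By transitivity this lattice has the same rank on all factors, so it is free. Finally $Q' \subseteq Q$ because $\ell$ is free over $\ell'$, and we extend scalars.
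\end{proof}

\begin{theorem} \label{T:DM}
For $C$ large, $S_i(M)$ is a finite projective $A_i$-module and
\[
M_i = S_i(M) \cotimes \Lambda_i = S_i(M) \otimes_{A_i} R_i.
\]
\end{theorem}
\begin{proof}
Put $D^\circ := \bigoplus_d D_d^\circ$, and identify it with $W(Q)^r$ using bases of the summands. Since $M$ is a summand of a finite free module and $R_i \to W(Q)[p^{-1}]$ is isometric, $M_i$ is a closed subspace of $D$. For the same reason, $M_i \cap D^\circ$ lies in the $W(\ell)$-span of finitely many elements $w_k \in D$. Choose $c \geq 0$ such that $p^c w_k \in D^\circ$ for all $k$. Let $f$ be a common denominator for the first $c+1$ Witt components of the coordinates of the $p^c w_k$. If $y$ is a coordinate of an element of $M_i \cap D^\circ$, then the first $c+1$ Witt components of $p^c y$ lie in the perfect ring $\ell[f^{-1}]$, and the last of these is $(y \bmod p)^{p^c}$. Therefore
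\begin{equation} \label{eq:denominator}
(M_i \cap D^\circ)/p \subseteq \ell[f^{-1}]^r.
\end{equation}

Fix $j \neq i$, and let $P \subseteq M_i$ be a closed subspace stable under $L_j$, $C$ and $F_j$. We claim that
\begin{equation} \label{eq:one variable}
P = \bigoplus_e P^{F_j = p^e} \cotimes L_j.
\end{equation}
Write $D^e$, $D^{\geq e}$, $D^{>e}$ for the sums of the $D_d$ with $d_j = e$, $d_j \geq e$, $d_j > e$. For $e$ with $D^e \neq 0$, put
\[
N := P \cap D^\circ \cap D^{\geq e}, \qquad T := p^{-e} F_j.
\]
On $(D^\circ \cap D^{\geq e})/p$, the operator $T$ commutes with the bijective $\varphi$-semilinear operator given on $D_d^\circ$ by $\prod_l p^{-d_l} F_l$. By \eqref{eq:denominator} and Lemma~\ref{L:poles}, each orbit of $T$ in $N/pN$ spans a finite-dimensional space. So Lemma~\ref{L:lang} applies to $N$. As $T$ is isometric on $D^e$ and topologically nilpotent on $D^{>e}$, after inverting $p$ it reads
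\[
P \cap D^{\geq e} = \bigl(P^{F_j = p^e} \cotimes L_j\bigr) \oplus (P \cap D^{>e}).
\]
Taking the values of $e$ in increasing order proves \eqref{eq:one variable}. Apply this to $P = M_i$, then to each resulting eigenspace with a second index $j$, and so on. We obtain $M_i = S_i(M) \cotimes \Lambda_i$.

Choose $\ZZ_q$-linear maps $\lambda_j\colon W(\ell_j) \to \ZZ_q$ with $\lambda_j(1) = 1$. Their product over $j \neq i$ induces projections $\lambda\colon R_i \to A_i$ and $\lambda\colon M_i \to S_i(M)$. The $R_i$-span of $S_i(M)$ is dense in $M_i$, and a small perturbation of a finite generating set still generates. So $M_i$ has finitely many generators $v_k \in S_i(M)$. As $M_i$ is projective, there are $R_i$-linear forms $\mu_k$ with $v = \sum_k \mu_k(v) v_k$ for all $v \in M_i$. Applying $\lambda$ gives
\begin{equation} \label{eq:dual basis}
v = \sum_k \lambda(\mu_k(v))\, v_k \qquad (v \in S_i(M)).
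\end{equation}
Thus $S_i(M)$ is a topological direct summand of a finite free $A_i$-module, which proves the remaining assertions.
\end{proof}

\begin{cor} \label{C:slices}
The slices define tensor functors $S_i\colon \PhiIsoc(X) \to \FIsoc(X_i)$, and
\[
V(M) = \omega_i(S_i(M)), \qquad V(M) \otimes L = M_L.
\]
For $E \in \FIsoc(X_i)$ we have $S_i(\pi_i^* E) = E$, while for $j \neq i$ the object $S_j(\pi_i^* E) = \omega_i(E) \otimes A_j$ is trivial.
\end{cor}
\begin{proof}
The operators $F_i$ and $\nabla_i$, and the Taylor isomorphisms of $\nabla_i$, commute with the $F_j$ for $j \neq i$. Hence they preserve $S_i(M)$. Since $A_i$ is a direct summand of $R_i$, a map of $A_i$-modules is bijective if it becomes so over $R_i$. By Theorem~\ref{T:DM}, this applies to the linearization of $F_i$, and to the maps comparing $S_i$ with tensor products and with restriction to a smaller chart. So the slices glue and define a tensor functor. Next, $M_L = S_i(M) \otimes_{A_i} L = \omega_i(S_i(M)) \otimes L$. The other identities follow from this and \eqref{eq:constants}, which also shows that $S_i$ and $V$ commute with further enlargement of $C$.
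\end{proof}

\section{External products}

By Corollary~\ref{C:slices}, every $G_i$ acts on $V(M)$, functorially in $M$ and compatibly with tensor products. It remains to see that these actions commute.

\begin{lemma} \label{L:descent}
For $M \in \PhiIsoc(X)$ and $i \neq j$, the subspace $V(M)^{G_i}$ is stable under $G_j$.
\end{lemma}
\begin{proof}
Fix a chart of $X_i$, and let $H \subseteq V(M)$ be the space of sections of $S_i(M)$ on this chart that are fixed by $F_i$ and killed by $\nabla_i$. Since $V(M)^{G_i}$ is the intersection of these spaces over all charts, it suffices to find a subobject of $E := S_j(M)$ with fiber $H$. Subobjects are determined by their fibers, so they glue, and we may also fix a chart of $X_j$.

Put $P := \{u \in M_i : F_i u = u,\ \nabla_i u = 0\}$ and $E' := E \cap P$. On $M_i \cap M_j = M \otimes_R (R_i \cap R_j)$, the operators $F_j$ and $\nabla_j$ commute with $F_i$ and $\nabla_i$. Hence $E'$ is a subobject of $E$. By Theorem~\ref{T:DM} we have $P = H \otimes \Lambda_i$. Thus, inside $M_L = V(M) \otimes L$,
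\[
(E \otimes_{A_j} L_j) \cap P = (V(M) \otimes L_j) \cap P = H \otimes L_j.
\]
We must show that $E'$ spans this space over $L_j$.

Write $M$ as a summand of $R^r$. Then $F_i u = U\sigma_i(u)$, and each coordinate vector field $\partial$ of $X_i$ acts through $\nabla_i$ by $u \mapsto \partial u + B_\partial u$, for some matrices $U, B_\partial$ over $R$. So $P$ is cut out in $M_L$ by the $L_j$-linear equations
\begin{equation} \label{eq:system}
u - \Pi_i u = 0, \qquad u - U\sigma_i(u) = 0, \qquad \partial\, \Pi_i u + B_\partial u = 0.
\end{equation}
The operators $\Pi_i$, $\sigma_i$ and $\partial\, \Pi_i$ act only on the factor $L_i$, so the left sides lie in $R_j^r$ when $u \in E$. Apply to each coordinate all the maps $L \to L_j$ induced by continuous linear forms on $\Lambda_j$. These maps separate points and send $R_j$ to $A_j$. It follows that $H \otimes L_j$ is the common kernel in $E \otimes_{A_j} L_j$ of a family of linear forms $E \to A_j$. Such a kernel is defined over the fraction field of $A_j$, so it is spanned by its intersection with $E$, which is $E'$.
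\end{proof}

\begin{theorem} \label{T:tannaka}
The functor $V$ is a tensor equivalence
\[
\PhiIsoc(X) \to \Rep(G_1 \times \cdots \times G_n)
\]
which takes $E_1 \boxtimes \cdots \boxtimes E_n$ to $\omega_1(E_1) \boxtimes \cdots \boxtimes \omega_n(E_n)$.
\end{theorem}
\begin{proof}
Given $M$ and $i \neq j$, put $M' := (\pi_i^* S_i(M))^\vee \otimes M$. By Corollary~\ref{C:slices}, $V(M') = \End(V(M))$, with $G_i$ acting by conjugation and $G_j$ by left multiplication. The identity is $G_i$-invariant, hence so are its $G_j$-translates by Lemma~\ref{L:descent}. That is, $G_i$ and $G_j$ commute on $V(M)$. So $V$ is a tensor functor as stated, and Corollary~\ref{C:slices} computes it on external products.

A vector of $V(M)$ invariant under all the $G_i$ lies in every $M_i$, is fixed by every $F_i$, and is killed by every $\nabla_i$. By \eqref{eq:intersection}, it is a morphism from the unit object to $M$. Applying this to internal Homs shows that $V$ is fully faithful.

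Let $V'$ be a representation of $\prod_i G_i$, and let $\mathcal{A}_i \subseteq \End(V')$ be the algebra spanned by the image of $G_i$. Under left multiplication, $\mathcal{A}_i = \omega_i(E_i)$ for some $E_i$; put $E := E_1 \boxtimes \cdots \boxtimes E_n$. A finite presentation of $V'$ over $\mathcal{A}_1 \otimes_{\Qbar} \cdots \otimes_{\Qbar} \mathcal{A}_n$ exhibits $V'$ as the cokernel of $V(g)$, where $g\colon E^s \to E^r$ has as entries sums of external products of endomorphisms of the $E_i$. A field-valued point of $R \otimes \Qbar$ gives a fiber functor on each $\FIsoc(X_i)$, which becomes isomorphic to $\omega_i$ over an extension field \cite[Theorem~3.2]{deligne-milne}. Hence $g$ has the same rank as $V(g)$ at every point. As $R \otimes C$ is reduced, the cokernel of $g$ is projective. It is a $\Phi$-isocrystal with fiber $V'$.
\end{proof}

\begin{theorem} \label{T:main}
\leavevmode
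\begin{enumerate}
\item[(a)]
Every irreducible object of $\PhiIsoc(X)$ has the form $E_1 \boxtimes \cdots \boxtimes E_n$, with $E_i \in \FIsoc(X_i)$ irreducible and unique up to isomorphism.
\item[(b)]
Let $M$ be irreducible among objects with coefficients in a fixed field $C$. Then $M$ is a direct summand of an external product of irreducible $F$-isocrystals with coefficients in $C$. If $\End(M) = C$, then after a finite unramified extension of $C$ it is an external product of $F$-isocrystals that are irreducible over $\Qbar$.
\end{enumerate}
If an external product stays irreducible when $C$ is enlarged and the $F_i$ are replaced by powers, then so do its factors.
\end{theorem}
\begin{proof}
Part (a) follows from Theorem~\ref{T:tannaka} and the same statement for representations of a product of groups over an algebraically closed field. The last assertion is clear.

For (b), write a bar for extension of coefficients to $\Qbar$; this commutes with Hom. The socle of $\overline{M}$ descends to $C$ by Galois descent. So $\overline{M}$ is semisimple and $\End(M)$ is a division algebra, and likewise for irreducible objects on the factors. Choose an irreducible summand $E'_1 \boxtimes \cdots \boxtimes E'_n$ of $\overline{M}$, and irreducible $E_i$ over $C$ such that $E_i'$ is a summand of $\overline{E}_i$. There are maps $M \to E_1 \boxtimes \cdots \boxtimes E_n \to M$ with nonzero composite over $\Qbar$, hence over $C$. The composite is invertible, so $M$ is a summand.

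If $\End(M) = C$, then $\overline{M} = E'_1 \boxtimes \cdots \boxtimes E'_n$. By uniqueness, $E_i'$ is isomorphic to its Galois conjugates. So $\overline{E}_i$ is isotypic and $\End(E_i)$ is a central simple $C$-algebra. By local class field theory, these algebras split over a finite unramified extension of $C$. The $E_i'$, and then the isomorphism, are defined over this extension.
\end{proof}

\section{Overconvergent $\Phi$-isocrystals}

To treat the overconvergent case, we check that slicing preserves overconvergence. In this section the $X_i$ are separated and of finite type over the $k_i$.

\begin{defn}
For a Banach algebra $\Gamma$ and $\rho \geq 1$, put $|\sum_\nu \gamma_\nu t^\nu|_\rho := \sup_\nu |\gamma_\nu| \rho^{|\nu|}$. Let $\Gamma\langle t \rangle^\dagger$ be the ring of series for which this is finite for some $\rho > 1$. A chart of $X_i$ has a Monsky--Washnitzer lift $A_i^\dagger \subseteq A_i$, which is finite \'etale over $K_i\langle t_i \rangle^\dagger$ and stable under $\sigma_i$. Write it as a summand of a finite free module. Elements of $R$ then become vectors of series in $t_1,\dots,t_n$ over $K_1 \cotimes \cdots \cotimes K_n$, and elements of $R_i$ become vectors of series in $t_i$ over $K_i \cotimes \Lambda_i$. Let $R^\dagger \subseteq R$ and $R_i^\dagger \subseteq R_i$ be the dense subrings on which these series are overconvergent. In them, elements close to $1$ are units.

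An \emph{overconvergent $\Phi$-isocrystal} $M^\dagger$ is defined as in Definition~\ref{D:category} with $R^\dagger$ in place of $R$; this is \cite[Definition~11.1]{kedlaya} written in our charts. We denote by $M$ the associated convergent object, and put $M_i^\dagger := M^\dagger \otimes_{R^\dagger} R_i^\dagger \subseteq M_i$. If the coefficients of a series in $t_1,\dots,t_n$ are $O(\rho^{-|\nu_i|})$ for each $i$, then they are $O(\rho^{-|\nu|/n})$. So \eqref{eq:intersection} implies
\begin{equation} \label{eq:intersection dagger}
M^\dagger = M_1^\dagger \cap \cdots \cap M_n^\dagger.
\end{equation}
\end{defn}

\begin{lemma} \label{L:radius}
Let $j \neq i$. Let $\Theta$ be a $\sigma_j$-semilinear endomorphism of $M_i^\dagger$ which commutes with $F_i$ and is power-bounded on $M_i$. Then for $v \in M_i^\dagger$, the closure in $M_i$ of $\sum_{m \geq 0} W(\ell_j)\, \Theta^m v$ is contained in $M_i^\dagger$.
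\end{lemma}
\begin{proof}
Regard $M_i^\dagger$ as a finite projective module over $(K_i \cotimes \Lambda_i)\langle t_i \rangle^\dagger$, say the image of an idempotent matrix $\epsilon$. Write $F_i \epsilon = U\sigma_i$ and $\Theta^m \epsilon = B_m \sigma_j^m$. Because the chart is \'etale, the linearization of $F_i$ over this ring is still bijective, so $U'U = \sigma_i(\epsilon)$ for some matrix $U'$. Since $\epsilon B_m = B_m$, the commutation of $F_i$ with $\Theta^m$ gives
\[
\sigma_i(B_m) = U' B_m\, \sigma_j^m(U).
\]
Choose $\rho > 1$ such that $U, U', B_1, v$ have finite norm $|\cdot|_\rho$, and put $c := |U|_\rho |U'|_\rho$. As $\sigma_j$ preserves this norm, $|B_m|_\rho$ is finite for all $m \geq 1$. Moreover
\[
|B_m|_\rho^q \leq |B_m|_{\rho^q}\, |B_m|_1^{q-1} = |\sigma_i(B_m)|_\rho\, |B_m|_1^{q-1} \leq c\, |B_m|_\rho\, |B_m|_1^{q-1},
\]
where the first inequality holds term by term. The $|B_m|_1$ are bounded, hence so are the $|B_m|_\rho$. Thus the $\Theta^m v$ lie in a closed ball for $|\cdot|_\rho$. This ball is a $W(\ell_j)$-submodule of $M_i^\dagger$ which is closed in $M_i$.
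\end{proof}

\begin{lemma} \label{L:slices dagger}
The $A_i^\dagger$-module $S_i(M^\dagger) := S_i(M) \cap M_i^\dagger$ is finite projective, and its base extension to $A_i$ is $S_i(M)$.
\end{lemma}
\begin{proof}
Keep the notation of the proof of Theorem~\ref{T:DM}, with $P = M_i$ and $j \neq i$. Let $\pr^e$ be the projections in \eqref{eq:one variable}; they are $R_i$-linear and commute with $F_i$ and $F_j$. We show by increasing induction on $e$ that $\pr^e$ and $\lambda_j \pr^e$ preserve $M_i^\dagger$. By induction $\pr^{\geq e} := 1 - \sum_{e' < e} \pr^{e'}$ preserves $M_i^\dagger$, so it suffices to consider $v \in M_i^\dagger \cap N$. The closed $W(\ell_j)$-span of the $T^m v$ lies in $M_i^\dagger$, by Lemma~\ref{L:radius} for $\Theta = T \pr^{\geq e}$. It contains $\pr^e v$ and $\lambda_j \pr^e v$ by the last part of Lemma~\ref{L:lang}. This completes the induction.

Summing over $e$ and composing over $j$, we see that $\lambda$ preserves $M_i^\dagger$. Hence $S_i(M^\dagger) = \lambda(M_i^\dagger)$ is dense in $S_i(M)$. Its $R_i^\dagger$-span is then dense in $M_i^\dagger$, and so equals $M_i^\dagger$ by perturbation of generators. In \eqref{eq:dual basis} we may therefore take $v_k \in S_i(M^\dagger)$ and $\mu_k$ defined over $R_i^\dagger$. Then $S_i(M^\dagger)$ and $S_i(M)$ are the images, over $A_i^\dagger$ and $A_i$, of the same idempotent matrix $(\lambda(\mu_k(v_l)))_{k,l}$.
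\end{proof}

\begin{theorem} \label{T:main dagger}
Theorems~\ref{T:tannaka} and~\ref{T:main} hold for overconvergent isocrystals, with $G_i$ replaced by the Tannakian group $G_i^\dagger$ of overconvergent $F$-isocrystals on $X_i$ for the fiber functor $\omega_i$.
\end{theorem}
\begin{proof}
A map of finite projective $A_i^\dagger$-modules is bijective if it becomes so over $A_i$. By Lemma~\ref{L:slices dagger}, Corollary~\ref{C:slices} therefore holds for the functors $M^\dagger \mapsto S_i(M^\dagger)$, with the same fiber $V(M)$.

Consider the proof of Lemma~\ref{L:descent}, keeping the same $H$ and $P$ but taking $E := S_j(M^\dagger)$. On a smooth separated scheme of finite type, the forgetful functor from overconvergent to convergent $F$-isocrystals is fully faithful \cite[Theorem~1.1]{kedlaya-ff}. Hence $H \subseteq S_i(M^\dagger)$, and $V(M)^{G_i^\dagger}$ is again the intersection of the spaces $H$. The matrices $U$ and $B_\partial$ may now be taken over $R^\dagger$, so for $u \in E$ the left sides of \eqref{eq:system} have entries in $R_j^\dagger$. Continuous linear forms on $\Lambda_j$ send $R_j^\dagger$ to $A_j^\dagger$. So the linear system has coefficients in $A_j^\dagger$, and $E \cap P$ is an overconvergent subobject of $E$ with fiber $H$. Thus $V(M)^{G_i^\dagger}$ is stable under $G_j^\dagger$.

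The proofs of Theorems~\ref{T:tannaka} and~\ref{T:main} now apply unchanged, with \eqref{eq:intersection dagger} in place of \eqref{eq:intersection}.
\end{proof}

\section{Necessity of the hypotheses}
\label{sec:examples}

We end with examples, not needed for the proofs, which explain the form of our statements.

\begin{example} \label{E:coefficients}
Take $q = p$ and $X_1 = X_2 = \Spec \FF_p$. Let $M$ be the $\QQ_p$-vector space $\QQ_p(\sqrt{p})$, with $F_1 = F_2 = 1 + \sqrt{p}$. No positive power of $1+\sqrt{p}$ lies in an unramified extension of $\QQ_p$, so $M$ is absolutely irreducible in the sense of \cite[Definition~4.5]{kedlaya}. But it does not become an external product as $a$ increases, since a factor of rank $1$ would make a power of $F_1$ or $F_2$ scalar. So the condition $\End(M) = C$ in Theorem~\ref{T:main}(b) is needed.

The unramified extension is needed too. Take $q = 2$, and let $X_1 = X_2$ have a geometrically connected Galois cover with quaternion group $Q_8$. The action of $Q_8 \times Q_8$ by left and right multiplication on the quaternion division algebra over $\QQ_2$ defines an absolutely irreducible object. Its factors come from the irreducible $2$-dimensional representation of $Q_8$, which is not defined over $\QQ_2$.
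\end{example}

\begin{example} \label{E:cocycle}
Take $X_1 = X_2 = \Spec \overline{\FF}_q$, so that Hypothesis~\ref{H:finite} fails. Then $R$ is the ring of continuous functions $\widehat{\ZZ} \to K_1$, on which $\sigma_2$ acts by translation and $\sigma_1\sigma_2$ acts on values. A continuous map $c\colon \widehat{\ZZ} \to \SL_2(\QQ_p)$ defines an object $M = R^2$ by
\[
(F_2 v)(z) = c(z)\, v(z+1), \qquad F_1F_2 = \sigma_1\sigma_2.
\]
We construct $c$ as a limit of coboundaries, in the manner of Anosov and Katok \cite{anosov-katok}. Put
\[
u_+ := \begin{pmatrix} 1 & p^{-1} \\ 0 & 1 \end{pmatrix}, \qquad
u_- := \begin{pmatrix} 1 & 0 \\ 1 & 1 \end{pmatrix}, \qquad
\delta := \begin{pmatrix} p^{-1} & 0 \\ 0 & p \end{pmatrix} = u_+ u_-^{-p} u_+^{1-p} u_- u_+^{-p}.
\]
For $k \geq 1$, both $\delta^{-k} u_+ \delta^k$ and $\delta^k u_- \delta^{-k}$ are congruent to $1$ modulo $p^k$.

We define maps $h_k\colon \ZZ \to \SL_2(\QQ_p)$ of period $N_k$, with $h_k(0) = 1$, that take both values $\delta^{\pm k}$. Start with any such $h_1$. Given $h_k$, consider sequences $w(z)$ whose step $w(z)^{-1}w(z+1)$ is $1$, except that it may be $u_+^{\pm 1}$ when $h_k(z) = \delta^k$ and may be $u_-^{\pm 1}$ when $h_k(z) = \delta^{-k}$. Such a sequence can follow any word in $u_+$ and $u_-$, with pauses as long as we like. Choose one that equals $1$ on $[0,N_k]$, equals each of $\delta$ and $\delta^{-1}$ on a full period of $h_k$, returns to $1$, and repeats with a period $N_{k+1}$ divisible by $N_k$. Put $h_{k+1} := w h_k$.

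The periodic functions $c_k(z) := h_k(z)^{-1} h_k(z+1)$ satisfy $c_{k+1}c_k^{-1} \equiv 1 \pmod{p^k}$. So they converge uniformly to a continuous function $c$ on $\widehat{\ZZ}$, and $c(0) \cdots c(m-1) = h_k(m)$ for $0 \leq m \leq N_k$.

Suppose that $F_2^s v = p^{sd} v$ for some $s>0$ and some nonzero $v \in M \otimes C$. By Hilbert's Theorem~90 we may take $s = 1$. The zero set of $v$ is closed and stable under translation, hence empty. So $|v|$ is bounded above and away from $0$. Now
\[
h_k(m)\, v(m) = p^{dm} v(0) \qquad (0 \leq m \leq N_k).
\]
Taking $m = N_k \to \infty$ gives $d = 0$. Then the vectors $\delta^{\pm k} v(0)$ are bounded, so $v(0) = 0$, a contradiction.

Thus no power of $F_2$ has such an eigenvector. By the Dieudonn\'e--Manin theorem, $M$ receives no nonzero map from an external product. So Theorems~\ref{T:DM} and~\ref{T:tannaka} fail for this $X$, as do \cite[Theorem~7.3 and Corollary~7.4]{kedlaya}.
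\end{example}

\end{document}
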